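\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TO}{\operatorname{sTO}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\title{Topological overlap detects the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $q$-dimensional topological overlap profile of a symmetric space of non-compact type, or of a thick Euclidean building, of rank $r$ has order $n/(\log n)^q$ if $q<r$, and is at most a power $n^{1-\varepsilon}$ if $q\ge r$. For buildings, including the exotic ones, it is at most $\log n$ if $q \ge r$. It follows that neither the horocyclic product of $k$ trees nor a non-uniform irreducible lattice of rank $k$ embeds coarsely into the product of a space of rank less than $k$ with a doubling space. This extends results of Hume and of Hume--Mackay--Tessera. For $\SL_3(\RR)/\SO(3)$ and $q=2$, we show that the exact exponent is $1/2$.
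\end{abstract}
\maketitle

\section{Introduction}

The separation profile of Benjamini--Schramm--Tim\'ar \cite{BST} measures how hard it is to cut a finite piece of a space in two, and it is monotone under coarse embeddings. Hume--Mackay--Tessera \cite{HMT} proved that it obeys a dichotomy among symmetric spaces. In rank at least two it has order $n/\log n$. In rank one it is at most $n^{1-\varepsilon}$, even after taking a product with a Euclidean space. Thus it distinguishes rank one from higher rank, but takes the same value in all higher ranks.

\medskip\noindent
Hume \cite{Hu24} introduced higher dimensional versions of this invariant, based on Gromov's topological overlap \cite{Gr}. If $Z$ is a finite simplicial complex and $f:Z\to\RR^q$ is continuous, put
$$\ov(f)=\max_{y\in\RR^q}\#\{\text{closed simplices }\sigma\subset Z: y\in f(\sigma)\},\qquad \TO^q(Z)=\min_f\ov(f).$$
The \emph{overlap profile} $\TO^q_X(n)$ of a triangulated space $X$ is the maximum of $\TO^q(Z)$ over its subcomplexes with at most $n$ vertices. Hume computed these profiles for Euclidean spaces, and gave lower bounds for horocyclic products of trees and for symmetric spaces. He deduced that the horocyclic product of $k$ trees has no coarse embedding into $(\mathbb H^2)^{k-2}\times H\times D$, where $H$ is a hyperbolic graph of bounded degree and $D$ is doubling, nor into a symmetric space whose non-compact factor has \emph{corank} less than $k$. This leaves open whether the dichotomy of \cite{HMT} persists in every degree, with the \emph{rank} as the threshold. We prove that it does.

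\begin{thm}[see Theorem \ref{main} for a more general statement]\label{first}
Let $X$ be a symmetric space of non-compact type, or a thick, uniformly locally finite Euclidean building with cocompact affine Weyl group. Let $r$ be its rank.
\begin{itemize}
\item[(1)] If $1\le q<r$, then $\TO^q_X(n)\simeq n/(\log n)^q$.
\item[(2)] If $q\ge r$ and $X$ is a symmetric space, then $\TO^q_X(n)\lesssim n^{1-\varepsilon}$ for some $\varepsilon>0$.
\item[(3)] If $q\ge r$ and $X$ is a building, then $\TO^q_X(n)\lesssim\log n$.
\end{itemize}
\end{thm}

\noindent
The new content lies in the upper bounds. The lower bound in (1) follows from Hume's estimate for horocyclic products, together with the embeddings of products of trees constructed by Bensaid--Nguyen \cite{BN}.

\medskip\noindent
In the following corollaries, $Y$ is a product of symmetric spaces and buildings as above, of total rank $r\geq1$, and $D$ is any doubling metric space. Regular maps, which include coarse embeddings, and the horocyclic product $\mathcal H_k$ of $k$ copies of the $3$-regular tree are defined in Section \ref{background}.

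\begin{cor}\label{horo}
For $k\ge2$, there is a regular map $\mathcal H_k\to Y\times D$ if and only if $k\le r$.
\end{cor}

\noindent
Bensaid \cite{Be} and Hagen--Sisto \cite{HS} obtained obstructions to coarse embeddings of products of $k$ trees. Corollary \ref{horo} concerns a hypersurface in such a product, of dimension only $k-1$. Our lower bound survives the removal of a small set of vertices, so it also applies to spaces with cusps.

\begin{cor}\label{lattices}
Let $\Gamma$ be a non-uniform irreducible lattice in a connected, centre-free semisimple Lie group without compact factors, of real rank $k\ge2$. If there is a regular map $\Gamma\to Y\times D$, then $k\le r$.
\end{cor}

\noindent
For example, $\SL_m(\ZZ)$, $m\ge3$, does not embed coarsely into $Y\times\RR^d$ for any $d$ if $Y$ has rank less than $m-1$.

\medskip\noindent
We do not determine the exact order of the profile for $q\ge r$ in general, and we do not know whether (3) is optimal for $q=r\ge2$. In the Appendix we find the exact exponent in the first irreducible case.

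\begin{thm}\label{sl3}
For $X=\SL_3(\RR)/\SO(3)$, we have
$\sqrt{n/\log n}\lesssim\TO^2_X(n)\lesssim\sqrt n\,(\log n)^2$.
\end{thm}

\subsection*{Main result}
Throughout the paper, outside the Appendix,
$$X=X_s\times X_b\times\RR^d,$$
where $X_s$ is a symmetric space of non-compact type of rank $r_s$, and $X_b$ is a thick, uniformly locally finite Euclidean building of rank $r_b$ with cocompact affine Weyl group. Any factor may be a point, but we assume $r:=r_s+r_b\ge1$. We fix a triangulation of $X$ whose simplices have uniformly bounded diameter, and such that a unit ball meets a uniformly bounded number of simplices. The results hold for every such triangulation.

\begin{thm}\label{main}\leavevmode
\begin{itemize}
\item[(1)] If $1\le q<r$, then $\TO^q_X(n)\simeq n/(\log n)^q$.
\item[(2)] There is $Q\geq 2$ such that $\TO^q_X(n)\lesssim n^{1-1/(Q+d)}$ for all $q\ge r$. If $X_b$ is a point and $r\ge2$, one can take for $Q$ the sum of the heights of the positive restricted roots of $X_s$, counted with multiplicity.
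\item[(3)] If $X=X_b$ and $q\ge r$, then $\TO^q_X(n)\lesssim\log n$.
\end{itemize}
\end{thm}

\noindent
Theorem \ref{first} is the case of a single factor.

\subsection*{About the proof}
Like \cite{BN}, we study $X$ through the flats containing a fixed chamber at infinity, and through the way in which their geodesic rays merge. This replaces the group $AN$ when $X_b$ has no automorphisms. In \cite{BN} it produces a product of $r$ trees in $X$, which gives the lower bounds. We use these flats to take $X$ apart.

The flats through the chamber define a map $X\to\RR^r$. Dividing by a regular direction gives a map to $\RR^{r-1}$, whose fibres behave like rank one spaces. They are trees in a building. In a symmetric space they are negatively curved solvable groups, of the kind used in \cite{BF,Le}. We spend $r-1$ coordinates on the base and one coordinate on sweeping out the fibres. The point is that independent sweepouts of the fibres can be assembled at the cost of a factor $r$ (Lemma \ref{assemble}). For Theorem \ref{sl3}, the map to $\RR^{r-1}$ is replaced by the projection onto a cross section, as in \cite{BN}.

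The proof of Theorem \ref{main} has four steps. The first two give the lower and upper bounds below the rank. The third sweeps out the fibres, and the fourth assembles the sweepouts.

\subsection*{Organisation of the paper}
Section \ref{prelim} contains the background, three lemmas on sweepouts, and the description of the flats through a chamber. Section \ref{sechoro} proves an overlap inequality for horocyclic products. Theorem \ref{main} and its corollaries are proved in Section \ref{proof}, and Theorem \ref{sl3} in the Appendix.

\section{Background and preliminary results}\label{prelim}

\subsection{Background}\label{background}
The letters $C,c$ denote positive constants which may change from line to line. They never depend on the finite complex under consideration. We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. Profiles are considered for $n\ge2$. They are non-decreasing in $n$, and non-increasing in $q$.

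The space $X$ is a complete CAT(0) space. A ball of radius $R$ in $X$ meets at most $e^{C(R+1)}$ simplices, and is covered by at most $e^{C(R+1)}$ unit balls. For a subset $O$ of a complex $Z$, we let $Z(O)$ be the subcomplex formed by the closed simplices meeting $O$ and their faces.

A map $\phi$ from a discrete metric space to a metric space is \emph{regular} if, for some $L$, we have $d(\phi(x),\phi(x'))\le L(d(x,x')+1)$ and the preimage of every unit ball has at most $L$ points. Coarse embeddings of connected graphs of bounded degree are regular.

Let $T$ be the $3$-regular tree, with an integer height function increasing towards a fixed end. The \emph{horocyclic product} $\mathcal H_k$ is the set of vertices of $T^k$ whose heights add up to $0$. We give it the metric induced by the $\ell^1$ metric of $T^k$, which is bi-Lipschitz equivalent to its usual graph metric.

We use the following three results. Let $J_k(m)$ be the join of $k$ sets of $m$ points. It has $m^k$ top-dimensional simplices.

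\begin{thm}[Gromov \cite{Gr}; see also \cite{DK,DKW}]\label{gromov}
For every $k\ge2$ there is $c_k>0$ such that, for every $m$ and every continuous map $J_k(m)\to\RR^{k-1}$, some point lies in the images of at least $c_km^k$ top-dimensional simplices.
\end{thm}

\begin{thm}[Bensaid--Nguyen {\cite[Theorem 1.1]{BN}}]\label{trees}
The product $T^{r_s}$ embeds quasi-isometrically into $X_s$, and $T^{r_b}$ embeds quasi-isometrically into $X_b$.
\end{thm}

\begin{thm}[Lang--Schlichenmaier \cite{LS}]\label{nagata}
The space $X$ has finite Nagata dimension. That is, there are $\nu,C$ such that for every $R>0$, $X$ is covered by sets of diameter at most $CR$, of which at most $\nu$ meet any given set of diameter at most $R$.
\end{thm}

\noindent
Indeed, \cite{LS} proves this for homogeneous Hadamard manifolds and for Euclidean buildings, and shows that the property passes to products.

\subsection{Preliminary results}
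The first lemma reduces the construction of maps to $\RR^q$ to that of real functions.

\begin{lem}\label{assemble}
Let $Z$ be a finite complex covered by open sets $U_1,\dots,U_q$. Suppose that each $U_i$ is a finite disjoint union of open sets $O_{i1},O_{i2},\dots$, with $\TO^1(Z(O_{ij}))\le w$. Then $\TO^q(Z)\le qw$.
\end{lem}

\begin{proof}
Choose $g_{ij}:Z(O_{ij})\to\RR$ with $\ov(g_{ij})\le w$. After an affine change, it takes values in $(j,j+1)$. Define $g_i:U_i\to\RR$ by $g_i=g_{ij}$ on $O_{ij}$. This function is continuous, positive and bounded. Each of its level sets lies in a single $O_{ij}$, and so meets at most $w$ simplices of $Z$.

Let $(\lambda_i)$ be a partition of unity with $\operatorname{supp}\lambda_i\subset U_i$. Extend $\lambda_ig_i$ by zero, and put
$$f=\big(\lambda_1,\dots,\lambda_{q-1},\ \max_i\lambda_ig_i\big):Z\to\RR^q.$$
On a fibre $f^{-1}(y)$ all the $\lambda_i$ are constant. At each point of the fibre, the maximum is attained by an index $i$ with $\lambda_i>0$, and then $g_i=y_q/\lambda_i$. Hence the fibre lies in the union of at most one level set of each $g_i$.
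\end{proof}

\noindent
The next lemma is the classical bound for the cutwidth in terms of separators. For $\theta<1$, a \emph{$\theta$-separator} of a graph with $s$ vertices is a set of vertices whose removal leaves components with at most $\theta s$ vertices.

\begin{lem}\label{order}
Let $Z$ be a subcomplex of $X$ with at most $n$ vertices, and let $\beta$ be a non-decreasing function. Suppose that, for every $s$, every induced subgraph of the $1$-skeleton with $s$ vertices has a $\theta$-separator of size at most $\beta(s)$. Then
$$\TO^1(Z)\lesssim\sum_{j\ge0,\ \theta^jn\ge1}\beta(\theta^jn).$$
\end{lem}

\begin{proof}
Number the vertices as follows. First list a separator. Then list the components of its complement one after another, each ordered by the same rule. Extend this numbering linearly to a function on $Z$.

Let $y\in[i,i+1)$. Let $V_0\supset V_1\supset\cdots$ be the sets in the recursion which contain the vertex number $i$, and let $S_j$ be the separator of $V_j$. The last $S_j$ contains this vertex. Consider a simplex with vertices in $V_j\setminus S_j$ whose image contains $y$. It lies in one component of $V_j\setminus S_j$. This component occupies an interval of integers, which must contain $i$, so it is $V_{j+1}$. Therefore every simplex whose image contains $y$ has a vertex in some $S_j$. We conclude since $|V_j|\le\theta^jn$ and degrees are bounded.
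\end{proof}

\noindent
Separators will come from the following random cut, a variant of the arguments used for hyperbolic spaces in \cite{BST,HMT}.

\begin{lem}\label{cut}
Let $(M,\varrho)$ be a metric space in which every ball of radius $2R$ is covered by $N_0$ balls of radius $R/2$. Let $\mathcal G$ be a finite graph, with maps $u$ to $M$ and $\ell$ to $(0,\infty)$ defined on its vertices. Suppose that, for some $C_0\ge1$ and all adjacent $x,x'$,
$$\varrho(u(x),u(x'))\le C_0\ell(x),\qquad \ell(x')\le C_0\ell(x).$$
Put $B(z,R)=\{x:\varrho(u(x),z)\le R,\ \ell(x)\le R\}$. Then, for some $z\in M$ and $R>0$, the graph has a $(1-\frac1{2N_0})$-separator of size at most
$$2C_0\sum_{x\in B(z,2R)}\ell(x)/R .$$
\end{lem}

\begin{proof}
Let $s$ be the number of vertices. Let $R$ be the least integer power of $2$ such that some $B(z,R)$ has at least $s/(2N_0)$ vertices. For $\rho\in[R,2R]$, let $S_\rho$ consist of the vertices of $B(z,2R)$ with $\ell>R/2$, and of the vertices of $B(z,\rho)$ with a neighbour outside $B(z,\rho)$.

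A component of $\mathcal G\setminus S_\rho$ is either disjoint from $B(z,\rho)$ or contained in it. In the first case it misses at least $s/(2N_0)$ vertices. In the second case it is covered by $N_0$ sets $B(z',R/2)$, so it has fewer than $s/2$ vertices. Thus $S_\rho$ is a separator.

Choose $\rho$ uniformly, and let $x\in B(z,2R)$. We claim that $x\in S_\rho$ with probability at most $2C_0\ell(x)/R$. This is clear if $\ell(x)>R/(2C_0)$. Otherwise $x$ and its neighbours have $\ell\le R/2$, so $x\in S_\rho$ forces $0\le\rho-\varrho(u(x),z)\le C_0\ell(x)$. The claim follows, and it remains to take expectations.
\end{proof}

\subsection{The flats through a chamber at infinity}\label{flats}
\noindent\underline{The symmetric space.}
Write $X_s=NA\cdot o$, with $A=\exp\mathfrak a$. The map $h_s(n\exp(v)o)=v$ is $1$-Lipschitz. Let $H_s\in\mathfrak a$ take the value $1$ on every simple root. The Lie algebra of $N$ is graded by the heights of the roots, and is generated by the simple root spaces. Thus $N$ is a Carnot group, on which conjugation by $\exp(tH_s)$ multiplies the left-invariant Carnot--Carath\'eodory metric $\varrho_s$ by $e^t$. Its homogeneous dimension $Q_s$ is the sum of heights in Theorem \ref{main}(2). A ball of radius $R$ is covered by $C(R/R')^{Q_s}$ balls of radius $R'\le R$. Since $NA$ acts simply transitively by isometries,
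\begin{equation}\label{close}
\begin{gathered}
d\big(n\exp(tH_s)o,\ n'\exp(t'H_s)o\big)\text{ is bounded if and only if}\\
|t-t'|\text{ and }e^{-t}\varrho_s(n,n')\text{ are bounded,}
\end{gathered}
\end{equation}
each bound depending only on the other.

\medskip\noindent\underline{The building.}
Fix a chamber at infinity, and call an apartment \emph{vertical} if its boundary contains this chamber. Every point lies in a vertical apartment, and any two vertical apartments share a sector pointing to the chamber. Let $h_b:X_b\to\RR^{r_b}$ be the retraction centred at the chamber \cite[Chapter 11]{AB}. It is $1$-Lipschitz, injective on each alcove, and an isometry on each vertical apartment.

Let $\mathfrak c\subset\RR^{r_b}$ be the closed cone pointing to the chamber. For $w\in\mathfrak c$, let $x+w$ be the translate of $x$ by $w$ in a vertical apartment containing $x$. It does not depend on the apartment, because geodesic rays with given endpoints are unique. Fix $H_b$ in the interior of $\mathfrak c$. If $h_b(x)=h_b(x')$, the rays $x+tH_b$ and $x'+tH_b$ enter a common sector, and hence merge. As shown in \cite[Section 4, Step 4]{BN}, they do so in linear time:
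\begin{equation}\label{merge}
x+tH_b=x'+tH_b\qquad\text{for }t\ge C\,d(x,x').
\end{equation}
Indeed, the two rays arrive at their first common point with an angle which is bounded below, and one applies the CAT(0) law of cosines.

For $v\in\RR^{r_b}$, let $\mathcal T_v$ be the graph whose vertices at \emph{level} $t\in\ZZ$ are the points of $h_b^{-1}(v+tH_b)$, each $x$ being joined to its \emph{parent} $x+H_b$. It is a tree. Each vertex has at least one child. It has at most $b$ children, with $b$ independent of $v$, since they lie in distinct alcoves of a ball of radius $|H_b|$.

Let $M_v$ be the set of vertical lines in $\mathcal T_v$, that is, lines having one vertex at each level. For distinct lines, put $\varrho_b=e^t$, where $t$ is the lowest level at which they agree. This is an ultrametric, and a ball of radius $R$ is covered by $C(R/R')^{\log b}$ balls of radius $R'\le R$.

\section{Horocyclic products of trees}\label{sechoro}
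Fix $k\ge2$. Let $B_h$ be the rooted binary tree of depth $h$, viewed as a metric graph, and let $|x|$ be the distance from $x$ to the root. Put
$$\Sigma_h=\{(x_1,\dots,x_k)\in B_h^k:|x_1|+\dots+|x_k|=h\},$$
with the $\ell^1$ metric. Let $V_h\subset\Sigma_h$ be the set of tuples of vertices. It embeds isometrically into $\mathcal H_k$, and $|V_h|=\binom{h+k-1}{k-1}2^h\simeq h^{k-1}2^h$. Rounding the depths shows that every point of $\Sigma_h$ is at distance less than $k$ from $V_h$.

The following is a version of Hume's lower bound \cite{Hu24} which allows us to discard vertices, and which keeps track of the Lipschitz constant.

\begin{prop}\label{transfer}
There is $C=C(k,X)$ with the following property. Let $E\subset V_h$, let $L,M\ge1$, and let $\phi:V_h\setminus E\to X$. Suppose that $d(\phi(v),\phi(v'))\le L$ whenever $d(v,v')\le2k$, and that the preimage of every unit ball has at most $M$ points. Then
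$$2^h\le C|E|+Me^{CL}\,\TO^{k-1}_X\big(e^{CL}|V_h|\big).$$
\end{prop}

\begin{proof}
Let $m=2^h$, and identify each of the $k$ sets defining $J_k(m)$ with the leaves of $B_h$. For a leaf $a$, let $a(t)$ be the point of depth $t$ on the path to $a$. Define a continuous map
$$G:J_k(m)\to\Sigma_h,\qquad \sum_i\lambda_ia_i\mapsto\big(a_1(\lambda_1h),\dots,a_k(\lambda_kh)\big).$$
If the image of the simplex $(a_1,\dots,a_k)$ comes within distance $k$ of $v\in V_h$, then the paths to $a_i$ and to $v_i$ share at least $|v_i|-k$ edges. The number of such simplices is at most
\begin{equation}\label{share}
\prod_i2^{h-|v_i|+k}=2^{k^2}m^k2^{-h}.
\end{equation}

Let $(\psi_v)_{v\in V_h}$ be the partition of unity on $\Sigma_h$ proportional to $\max(0,k-d(\cdot,v))$. On the closed set $\Sigma'=\{x:d(x,E)\ge k\}$, let $\Phi(x)$ be the barycentre of the points $\phi(v)$ with weights $\psi_v(x)$. Barycentres in a complete CAT(0) space depend continuously on the weights and lie in the closed convex hull \cite{St}. So $\Phi$ is continuous, and $d(\Phi(x),\phi(v))\le L$ whenever $d(x,v)<k$.

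The image of $\Phi$ lies in a subcomplex $Z$ with at most $e^{CL}|V_h|$ vertices. Take $f:Z\to\RR^{k-1}$ with $\ov(f)=\TO^{k-1}(Z)$. By Tietze's theorem, $f\circ\Phi$ extends to a continuous map $g:\Sigma_h\to\RR^{k-1}$. Theorem \ref{gromov} gives a point $y$ which lies in $g(G(\sigma))$ for at least $c_km^k$ top-dimensional simplices $\sigma$.

For such a simplex, take $x\in G(\sigma)$ with $g(x)=y$. If $x\notin\Sigma'$, then $x$ is within distance $k$ of a vertex of $E$. If $x\in\Sigma'$, then $x$ is within distance $k$ of a vertex $v$ such that $\phi(v)$ is within distance $L$ of a simplex of $Z$ whose image contains $y$. There are at most $Me^{CL}\ov(f)$ vertices of this second kind. By \eqref{share},
$$c_km^k\le\big(|E|+Me^{CL}\ov(f)\big)\,2^{k^2}m^k2^{-h}.\qedhere$$
\end{proof}

\section{Proof of the main result}\label{proof}
We now prove Theorem \ref{main}. In Steps 2 to 4, $Z$ is a subcomplex of $X$ with at most $n$ vertices, and hence at most $Cn$ simplices.

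\medskip\noindent
\textbf{Step 1: the lower bound for $q<r$.}

\smallskip\noindent
Put $k=q+1\le r$. By Theorem \ref{trees}, there is a regular map $\mathcal H_k\to X$. Restrict it to $V_h$, and apply Proposition \ref{transfer} with $E=\emptyset$ and with $L,M$ independent of $h$. We get $\TO^q_X(Ch^q2^h)\ge c2^h$ for every $h\ge1$. By monotonicity, $\TO^q_X(n)\gtrsim n/(\log n)^q$.

\medskip\noindent
\textbf{Step 2: the upper bound $n/(\log n)^q$.}

\smallskip\noindent
This step is valid for every $q$. For the separation profile, the use of the Nagata dimension is due to Hume \cite{Hu17}. We may assume that $n$ is large.

Let $R=\kappa\log n$, where $\kappa>0$ is a small constant, and let $(B_j)$ be a cover given by Theorem \ref{nagata}. Let $(\psi_j)$ be the partition of unity proportional to $\max(0,1-3d(\cdot,B_j)/R)$. At most $\nu$ of these functions are non-zero at any point, their supports have diameter at most $CR$, and
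$$\sum_j|\psi_j(x)-\psi_j(x')|\le C\,d(x,x')/R.$$
Let $\xi_j$ be independent uniform points of $[0,1]^q$, and put $f=\sum_j\psi_j\xi_j$ on $Z$. The image of each simplex has diameter at most $\rho:=C/R$.

Choose a point $x_\sigma$ in each simplex $\sigma$, and cover $[0,1]^q$ by $C\rho^{-q}$ balls of radius $\rho$. For the centre $y$ of one of these balls, let
$$N_y=\#\{\sigma:|f(x_\sigma)-y|\le2\rho\}.$$
Then $\ov(f)\le\max_yN_y$. Since some $\psi_j(x_\sigma)$ is at least $1/\nu$, the law of $f(x_\sigma)$ has density at most $\nu^q$. Hence $\mathbb EN_y\le Cn\rho^q$.

The variables $f(x_\sigma)$ and $f(x_{\sigma'})$ are independent if $d(x_\sigma,x_{\sigma'})>CR$. If $\kappa$ is small enough, a ball of radius $CR$ meets at most $n^{1/4}$ simplices. Therefore $\operatorname{Var}N_y\le Cn^{5/4}$. By Chebyshev's inequality, the probability that $N_y>\mathbb EN_y+n\rho^q$ for some $y$ is at most $Cn^{-3/4}\rho^{-3q}<1$. So some $f$ has $\ov(f)\lesssim n\rho^q\lesssim n/(\log n)^q$. This proves (1).

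\medskip\noindent
\textbf{Step 3: sweeping out the fibres.}

\smallskip\noindent
Let $H=(H_s,H_b)\in\RR^r$, and let
$$p:X\to\RR^r/\RR H\cong\RR^{r-1}$$
be the $1$-Lipschitz map induced by $(h_s,h_b)$. It ignores the factor $\RR^d$. Put $Q=\max(2,Q_s+\log b)$, where the term of a trivial factor is zero. If $X_b$ is a point and $r\ge2$, then $Q=Q_s$.

\begin{prop}\label{fibres}
Let $O\subset\RR^{r-1}$ have diameter at most $1$, and let $W=Z(Z\cap p^{-1}(O))$. Then $\TO^1(W)\lesssim n^{1-1/(Q+d)}$. If $X=X_b$, then $\TO^1(W)\lesssim\log n$. The constants do not depend on $O$.
\end{prop}

\begin{proof}
There is $v=(v_s,v_b)\in\RR^r$ such that the image under $(h_s,h_b)$ of each vertex $x$ of $W$ is at bounded distance from $v+t(x)H$, for some integer $t(x)$. Write $x_s,x_b$ for the components of $x$. Since $H_b$ is interior to $\mathfrak c$, we can add a constant to $t$ so that the bounded vector
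$$w(x)=v_b+t(x)H_b-h_b(x_b)$$
always belongs to $\mathfrak c$. Then $\bar x=x_b+w(x)$ is a vertex of $\mathcal T_{v_b}$ at level $t(x)$, at bounded distance from $x_b$. Likewise, $\exp(-v_s)x_s$ is at bounded distance from $n(x)\exp(t(x)H_s)o$ for some $n(x)\in N$.

If $x,x'$ are adjacent, then \eqref{close} and \eqref{merge} give
\begin{equation}\label{adjacent}
\begin{gathered}
|t(x)-t(x')|\le C,\qquad\varrho_s(n(x),n(x'))\le Ce^{t(x)},\\
\bar x\text{ and }\bar x'\text{ have a common ancestor at level at most }t(x)+C.
\end{gathered}
\end{equation}
Let $\mathcal G$ be an induced subgraph of the $1$-skeleton of $W$, with $s$ vertices. We look for a separator of $\mathcal G$.

\medskip\noindent\underline{$X$ is a Euclidean building.}
The map $x\mapsto\bar x$ has fibres of bounded size. It sends adjacent vertices to vertices at distance at most $C$ in $\mathcal T_{v_b}$. Choose a vertex $z$ of this tree such that each component of its complement contains the images of at most $s/2$ vertices of $\mathcal G$. The vertices $x$ with $\bar x$ within distance $C$ of $z$ form a $\frac12$-separator of bounded size. Lemma \ref{order} gives $\TO^1(W)\lesssim\log n$.

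\medskip\noindent\underline{The general case.}
Put $\Lambda=s^{1/(Q+d)}$. Take a uniformly random translate of the cubical grid of mesh $\Lambda$ in $\RR^d$. Remove the vertices whose $\RR^d$-coordinate lies within the maximal edge length of a hyperplane of the grid. For some translate, this removes at most $Cs/\Lambda$ vertices. Each remaining component projects into a cube of side $\Lambda$. We are done with $\mathcal G$ unless one of them, say $\mathcal G'$, has more than $s/2$ vertices.

Give $M=N\times M_{v_b}$ the maximum of the metrics $\varrho_s$ and $\varrho_b$. A ball of radius $R$ is covered by $C(R/R')^Q$ balls of radius $R'\le R$. Put $\ell(x)=e^{t(x)}$, and let $u(x)\in M$ consist of $n(x)$ and of any vertical line through $\bar x$. By \eqref{adjacent}, Lemma \ref{cut} applies to $\mathcal G'$. Let $z,R$ be given by that lemma.

Two vertices with the same value of $t$, whose images under $u$ are at distance at most $2e^t$, have components at bounded distance in $X_s\times X_b$. Consequently, for each $j\ge0$, the number of vertices of $\mathcal G'$ in $B(z,2R)$ with $2Re^{-j-1}<\ell\le2Re^{-j}$ is at most $C\Lambda^de^{Qj}$. Since $Q\ge2$, the separator of $\mathcal G'$ has size at most
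$$C\sum_{j\ge0}e^{-j}\min(s,\Lambda^de^{Qj})\lesssim\Lambda^{d/Q}s^{1-1/Q}=s^{1-1/(Q+d)}.$$
Adding the vertices removed before, we obtain a $\theta$-separator of $\mathcal G$ of size $\lesssim s^{1-1/(Q+d)}$, with $\theta<1$ depending only on $X$. The sum in Lemma \ref{order} is geometric, and the proposition follows.
\end{proof}

\noindent
\textbf{Step 4: the upper bound for $q\ge r$.}

\smallskip\noindent
It suffices to treat $q=r$. Take a triangulation of $\RR^{r-1}$ by simplices of diameter at most $1/2$. In its barycentric subdivision, the open stars of the barycentres of the $i$-simplices are pairwise disjoint, for each $i=0,\dots,r-1$. So $\RR^{r-1}$ is covered by $r$ open sets, each a disjoint union of open sets of diameter at most $1$. Pull this cover back to $Z$ by $p$. Proposition \ref{fibres} and Lemma \ref{assemble} give (2) and (3). This ends the proof of Theorem \ref{main}. \qed

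\medskip\noindent
We turn to the corollaries. By Assouad's theorem \cite{As}, a snowflake of $D$ has a bi-Lipschitz embedding into some $\RR^d$. So a regular map to $Y\times D$ gives a regular map to $X=Y\times\RR^d$.

\begin{proof}[Proof of Corollary \ref{horo}]
If $k\le r$, use Theorem \ref{trees}. Conversely, given a regular map $\mathcal H_k\to X$, Proposition \ref{transfer} yields $\TO^{k-1}_X(Ch^{k-1}2^h)\ge c2^h$ for all $h$. By Theorem \ref{main}(2), this is impossible if $k-1\ge r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattices}]
Let $G$ be the ambient group, and let $o$ be a point of its symmetric space $S$. We use two facts. The word metric of $\Gamma$ is quasi-isometric to the metric of the orbit $\Gamma o$ \cite{LMR}. The volume of the complement of a ball of radius $R$ about a fixed point of $\Gamma\backslash S$ is at most $Ce^{-cR}$ \cite[Section 5]{KM}.

Suppose that $\psi:\Gamma\to X$ is regular and that $k>r$. By Theorem \ref{main}(2), we have $\TO^{k-1}_X(n)\lesssim n^{1-\varepsilon}$ for some $\varepsilon>0$. Theorem \ref{trees} gives a regular map $\iota:\mathcal H_k\to S$. Let $R=\eta h$, where $\eta>0$ is small and $h$ is large. For $g\in G$, put
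$$E=\{v\in V_h:d(g\iota(v),\Gamma o)>R\}.$$
This set depends only on $\Gamma g$. Averaging over $\Gamma\backslash G$, we find $g$ with $|E|\le Ce^{-cR}|V_h|$.

For $v\in V_h\setminus E$, choose $\gamma_v\in\Gamma$ with $d(g\iota(v),\gamma_vo)\le R$, and put $\phi(v)=\psi(\gamma_v)$. If $d(v,v')\le2k$, then $\gamma_v$ and $\gamma_{v'}$ are at word distance at most $CR$. Each element of $\Gamma$ is chosen at most $e^{CR}$ times. Thus Proposition \ref{transfer} applies with $L\le CR$ and $M\le e^{CR}$, and gives
$$2^h\lesssim e^{-c\eta h}h^{k-1}2^h+e^{C\eta h}\big(h^{k-1}2^h\big)^{1-\varepsilon}.$$
Here $C$ does not depend on $\eta$. Taking $C\eta<\varepsilon\log2$ and letting $h\to\infty$, we get a contradiction.
\end{proof}

\section{Appendix}
We prove Theorem \ref{sl3}. Let $X=\SL_3(\RR)/\SO(3)$. Here $Q_s=4$, so Theorem \ref{main} only gives the exponent $3/4$.

Write a point of $X$ as $na\cdot o$. Let $x,y,z$ be the $(1,2)$, $(2,3)$ and $(1,3)$ entries of the unipotent matrix $n$, and let $s,t$ be the values of the simple roots on $\log a$. As in \eqref{close}, two points are at bounded distance if and only if the following quantities are bounded:
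\begin{equation}\label{coords}
|s'-s|,\quad|t'-t|,\quad\frac{|x'-x|}{e^s},\quad\frac{|y'-y|}{e^t},\quad\frac{|z'-z-x(y'-y)|}{e^{s+t}}.
\end{equation}
The pair $(x,s)$ is the projection of \cite{BN} onto the cross section of a wall, which is a hyperbolic plane.

\medskip\noindent
\textbf{The upper bound.}
Let $Z$ have at most $n$ vertices. We first map $Z$ to a tree, using only the cross section. For $c\in\RR$, let $W(c)$ be the set of vertices $v$ with $|x(v)-c|\le C_1e^{s(v)}$. Here $C_1$ is a large constant, which depends only on the bounds in \eqref{coords} for adjacent vertices.

Start with a half-open interval $I_0$ containing all the $x(v)$, longer than all the $e^{s(v)}$, and such that $W$ is empty at both endpoints. Split each interval $I$ in two at a point $c(I)$ of its middle third such that
\begin{equation}\label{weight}
\sum_{v\in W(c(I))}|I|\,e^{-s(v)}\le6C_1n.
\end{equation}
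Such a point exists, since a uniform point $c$ of the middle third satisfies $v\in W(c)$ with probability at most $6C_1e^{s(v)}/|I|$. Stop when the intervals are shorter than all the $e^{s(v)}$. The intervals are the nodes of a finite tree $\mathcal T$.

Send $v$ to the largest interval $I(v)$ which contains $x(v)$ and has length at most $e^{s(v)}$. Then $e^{s(v)}\le3|I(v)|$. Subtrees being contractible, this extends to a continuous map $Z\to\mathcal T$ which sends each simplex into the subtree spanned by the images of its vertices. Let $Z_I$ be the subcomplex generated by the simplices for which this subtree contains $I$.

Such a simplex has a vertex sent to $I$ or to a descendant of $I$. So all its vertices satisfy $e^s\lesssim|I|$. Moreover, either it has a vertex with $x\in I$ and $e^s\ge|I|$, or it has two vertices whose $x$-coordinates are separated by $c(I)$ or by an endpoint of $I$. By \eqref{coords} and the choice of $C_1$, every vertex of $Z_I$ belongs to $W(c)$, where $c$ is $c(I)$ or an endpoint of $I$. Each endpoint is an endpoint of $I_0$ or the splitting point of a longer interval, so \eqref{weight} applies to it too.

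After a translation by an element of $NA$, we may assume that $I=[0,1)$. Then the vertices of $Z_I$ satisfy
\begin{equation}\label{wall}
s\le C_2,\qquad|x-c|\le C_1e^s\ \text{ for one of three points }c\in[0,1],\qquad\sum_ve^{-s(v)}\lesssim n.
\end{equation}
In particular $x$ is bounded. By \eqref{coords}, Lemma \ref{cut} applies to any induced subgraph of $Z_I$, with $M=\RR^2$, $u=(y,z)$ and $\ell=e^t$. Let $B$ be the set of radius $2R$ which appears in its conclusion.

For $i,j\ge0$, let $n_{ij}$ be the number of vertices of $B$ with $C_2-s\in[i,i+1)$ and $\log(2R)-t\in[j,j+1)$. By \eqref{wall}, $n_{ij}\lesssim ne^{-i}$. Now group these vertices according to the point $c$, to $y$ up to an error $Re^{-j}$, and to $z-cy$ up to an error $Re^{-i-j}$. There are at most $Ce^{j}e^{i+j}$ groups, and each has bounded diameter by \eqref{coords}. So $n_{ij}\lesssim e^{i+2j}$, and the separator has size at most
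$$C\sum_{i,j\ge0}e^{-j}n_{ij}\lesssim\sum_{i,j\ge0}\min\big(e^{i+j},ne^{-i-j}\big)\lesssim\sqrt n\,\log n.$$
Lemma \ref{order} gives $\TO^1(Z_I)\lesssim\sqrt n\,(\log n)^2$.

Finally, cover $\mathcal T$ by two open sets: the union of the open balls of radius $1/2$ about the nodes, and the union of the open edges. If $O\subset Z$ is the preimage of one ball or of one edge, then $Z(O)\subset Z_I$ for some $I$. Lemma \ref{assemble} gives $\TO^2(Z)\lesssim\sqrt n\,(\log n)^2$.

\medskip\noindent
\textbf{The lower bound.}
We use Gromov's method of random fillings \cite{Gr}. Let $h\ge1$ and $K=\SO(3)$. For $\tau\in[0,1]$, let $a_\tau\in A$ have simple roots $\tau h$ and $(1-\tau)h$. The point $ka_\tau o$ depends only on $\tau$ and on the flag of the real projective plane determined by $k\in K$. At the two ends of $[0,1]$ it depends only on the point, respectively on the line, of this flag. So each flag defines a path in $X$ from its point to its line, which we call its \emph{edge}.

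The highest root has value $h$ on $\log a_\tau$, and the positive roots add up to $2h$. This has the following consequences; for the last two, use the volume form in polar coordinates \cite[Chapter I, Theorem 5.8]{He}.
\begin{itemize}
\item[(i)] The map $k\mapsto ka_\tau o$ is $Ce^h$-Lipschitz.
\item[(ii)] The union of all the edges lies in a subcomplex $Z$ with at most $Che^{2h}$ vertices.
\item[(iii)] For a set $B\subset X$ of bounded diameter, $\{k:ka_\tau o\in B\}$ has Haar measure at most $Ce^{-2h}$.
\end{itemize}

Fix closed discs $D_0,D_1,D_2$ in an affine chart, such that no line meets all three. Join two points $P,P'$ of different discs by the two edges through the line $PP'$. For $P_i\in D_i$, we fill the resulting triangle as follows. Put $P_\lambda'=(1-\lambda)P_2+\lambda P_0$ for $\lambda\in[0,1]$, and consider the loop of six edges
$$P_0\to P_0P_1\to P_1\to P_1P'_\lambda\to P'_\lambda\to P_0P_2\to P_0.$$
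For $\lambda=0$ it is the boundary of the triangle. For $\lambda=1$ it backtracks, so it contracts inside its image. Thus the triangle has a filling contained in the union $F(P_0,P_1,P_2)$ of these loops.

Choose the $P_i$ independently and uniformly. For fixed $\lambda$, each of the six flags consists of a point and of the direction of a vector bounded away from zero. This pair has bounded joint density, uniformly in $\lambda$. For the flag $(P'_\lambda,P_0P_2)$, this is because $(P_0,P_2)\mapsto(P'_\lambda,P_2-P_0)$ preserves volume. For the others, it follows from independence and from the bounded density of $P'_\lambda$. So each flag has bounded density with respect to the $K$-invariant measure. It is also a uniformly Lipschitz function of $\lambda$.

By (i), we can sample $\lambda$ at $Ce^h$ values and $\tau$ at $Ch$ values so that the sampled points are $1$-dense in $F(P_0,P_1,P_2)$. The Cartan projection is $1$-Lipschitz, so only boundedly many of these values of $\tau$ give points near a given simplex. By (iii), a given simplex of $Z$ meets $F(P_0,P_1,P_2)$ with probability at most $Ce^he^{-2h}=Ce^{-h}$.

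This event is closed, and $Z$ is finite. So, for $m$ large and for sufficiently equidistributed $m$-point subsets of the three discs, we obtain a continuous map $J_3(m)\to Z$ such that each simplex of $Z$ meets the images of at most $Ce^{-h}m^3$ triangles. Given $f:Z\to\RR^2$, Theorem \ref{gromov} applied to the composition gives
$$c_3m^3\le\ov(f)\cdot Ce^{-h}m^3.$$
Hence $\TO^2_X(Che^{2h})\gtrsim e^h$ for all $h\ge1$, and $\TO^2_X(n)\gtrsim\sqrt{n/\log n}$. \qed

\end{document}
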